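# An explicit solution of the emitter–observer problem in the timing of a pulsar orbiting a supermassive black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timing a pulsar near the galactic center black hole requires the travel time of its pulses as a function of the point of emission. The known exact formulas give this time in terms of the impact parameter, which has to be found numerically. We solve this emitter–observer problem in Schwarzschild spacetime for an observer at infinity. We prove that the impact parameter and the delay are Stieltjes functions of the compactness $m/r_e$ of the emission point. This yields an explicit sequence of approximants which converges for every image of every emitter outside the horizon. For the primary image the relative error of the $n$-th approximant is at most $4(m/r_e)^n$, at all angles including superior conjunction. We also show that the post-Newtonian series alternately over- and underestimates the exact delay, bound its radius of convergence from both sides, and give its fourth order term. The frame dragging delay at first order in the spin is obtained by the same method, to all orders in $m/r_e$.

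## I. Introduction

A pulsar on a tight orbit around Sagittarius A* would be a precise clock in the field of a black hole of about $4\times10^6$ solar masses. Its pulses might be timed to about $100\,\mu$s [1], whereas the scale of the relativistic propagation delay is $GM/c^3\approx20$ s. A timing model therefore needs this delay with a small and controlled error.

Hackmann and Dhani [2] expressed the delay in Schwarzschild spacetime through elliptic integrals, and Ben-Salem and Hackmann [3] extended this to Kerr spacetime. Both formulas depend on the constants of motion of the light ray. Finding these from the position of the pulsar is the emitter–observer problem, for which neither paper knows a general analytical solution. Current work either solves it numerically [4,5] or uses a truncated weak field delay [6].

The available formulas in terms of the position alone are approximations. Linet and Teyssandier [7] computed the travel time to third order in $G$, with terms that diverge at superior conjunction. The lensed Shapiro delay [8] is finite there. So is the closed form solution for the linearised metric [9], whose expansion in $G$ is known to diverge near conjunction, and so are the first order corrections to that solution [10]. There are also accurate approximate bending formulas [11–13], and Padé approximants for the total deflection angle [14]. To our knowledge, none of these has been shown to converge to the exact delay or comes with a rigorous error bound.

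Here we construct an explicit sequence that converges to the exact impact parameter and delay, with an error bound known in advance and without root finding. The key is that both quantities are Stieltjes functions of the inverse emission radius.

Section II formulates the problem, and section III contains the solution. Section IV treats the post-Newtonian series, and section V compares our results with the benchmarks of [2]. We summarise in section VI. The longer proofs are in the appendices.

## II. Light rays as a boundary value problem

We measure lengths in units of $m=GM/c^2$ and times in units of $m/c$, and use the Schwarzschild radius coordinate $r$. Follow a light ray backwards from an observer at infinity. Let $x$ be the angle swept, $u=1/r$, and $\epsilon=1/r_e$. A ray that reaches the emitter after a total angle $\varphi>0$ solves
$$u''+u=3u^2,\qquad u(0)=0,\qquad u(\varphi)=\epsilon, \tag{1}$$
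with $u>0$ on $(0,\varphi]$. Its impact parameter is $b=1/\beta$, where $\beta=u'(0)$, and
$$u'^2=\beta^2-u^2+2u^3. \tag{2}$$
A pulsar at an angle $\varphi_e\in(0,\pi]$ from the direction to the observer has images with $\varphi=\varphi_e+2\pi k$ and $\varphi=2\pi(k+1)-\varphi_e$, for $k\ge0$. The primary image has $\varphi=\varphi_e$, and $\varphi_e=\pi$ is superior conjunction.

For given $\beta$ the ray is known in closed form [15],
$$U(x,\beta)=\frac{\beta\,[\beta-2\wp'(x)]}{4\,[\wp(x)+1/12]^2},\qquad g_2=\frac1{12},\quad g_3=\frac1{216}-\frac{\beta^2}{4}, \tag{3}$$
where $\wp$ is the Weierstrass function with invariants $g_2,g_3$. We write $J=\partial_\beta U$. The emitter–observer problem is to solve $U(\varphi,\beta)=\epsilon$ for $\beta$.

Appendix A shows that (1) has exactly one positive solution for all $\epsilon,\varphi>0$. It satisfies $J>0$ on $(0,\varphi]$, and $u\le1/3$ at any interior maximum. In particular the ray stays outside the horizon if the emitter does.

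Along the ray $|dt|=\beta\,dx/[u^2(1-2u)]$, while a radial ray has $|dt|=du/[u^2(1-2u)]$. By (2), the excess travel time over the radial ray from $r_e$ is the finite integral
$$D(\epsilon,\varphi)=\int_0^\varphi\frac{\beta-u'}{u^2(1-2u)}\,dx=\int_0^\varphi\frac{dx}{\beta+u'}. \tag{4}$$
The last denominator is positive. Indeed, a zero would require $u=1/2$ and $u'<0$, and hence an earlier maximum above $1/3$. Up to a constant which cancels against any reference point, the travel time is
$$t_a-t_e=-r_e-2\ln(r_e-2)+D(\epsilon,\varphi). \tag{5}$$
We denote by $\mathcal D(\varphi,\beta)$ the integral (4) evaluated with $u=U(\cdot,\beta)$. Apart from the radial terms in (5), this is the elliptic integral evaluated in [2].

We need the Hamilton–Jacobi relation
$$d\mathcal D=\frac{dx}{\beta}-\frac{dU}{\beta(\beta+U')} \tag{6}$$
for $\mathcal D(x,\beta)$. Its $x$ component is immediate. Its $\beta$ component reads $\partial_\beta\mathcal D=-J/[\beta(\beta+U')]$. Both sides vanish at $x=0$, and their $x$ derivatives agree because $J'U'-JU''=\beta$, which is the $\beta$ derivative of (2). Therefore
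$$\partial_\varphi D=b,\qquad \partial_\epsilon D=-\frac1{\beta\,[\beta+u'(\varphi)]}, \tag{7}$$
and with (2),
$$b^2=(\partial_\varphi D)^2=-2\,\partial_\epsilon D-\epsilon^2(1-2\epsilon)(\partial_\epsilon D)^2. \tag{8}$$

As $\varphi\to0$ at fixed $\epsilon$, the bound $u\le\max(\epsilon,1/3)$ and (2) force $\beta\to\infty$. Then $u'>0$ and $D\le\varphi/\beta\to0$. Hence
$$D(\epsilon,\varphi)=\int_0^\varphi b(\epsilon,\psi)\,d\psi . \tag{9}$$
This also shows that the primary image arrives first.

## III. The propagation delay as a function of the emission point

### A. The Stieltjes property

A Stieltjes function is a function of the form
$$f(\epsilon)=f_\infty+\int_{[0,\infty)}\frac{d\sigma(\tau)}{\tau+\epsilon}, \tag{10}$$
with $f_\infty\ge0$ and a positive measure $\sigma$ for which the integral converges. We use two standard facts [16, Thm. 2.2 and Cor. 7.4]:

- Stieltjes functions form a convex cone which is closed under pointwise limits.
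- A positive function on $(0,\infty)$ is Stieltjes if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}f\le0$ for $\operatorname{Im}\epsilon>0$.

*For every $\varphi>0$, the impact parameter $b$ and the delay $D$ are Stieltjes functions of $\epsilon$. For $\varphi\le\pi$ the same holds for*
$$S=D-\frac{1-\cos\varphi}{\epsilon}, \tag{11}$$
*the part of $D$ that remains after removing its flat space value.*

The main step is in appendix A. There we show that the solution of (1) extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and that
$$\operatorname{Im}\epsilon>0\quad\Longrightarrow\quad\operatorname{Im}\beta>0\ \text{ and }\ \operatorname{Im}u>0\text{ on }(0,\varphi].$$
Thus $b=1/\beta$ is Stieltjes. By (9), $D$ is a limit of Riemann sums of Stieltjes functions, so it is Stieltjes too. For $\varphi<\pi$ we have $\epsilon D\to1-\cos\varphi$ as $\epsilon\to0$ (appendix C). Passing from $D$ to $S$ therefore only removes the atom of $\sigma$ at $\tau=0$. The case $\varphi=\pi$ follows as a pointwise limit.

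### B. The solution formula

A Stieltjes function can be recovered everywhere from its derivatives at a single point, and such a point is supplied by any known ray. We call $\beta_0$ a *reference ray* if $U(\cdot,\beta_0)$ is finite and positive on $(0,\varphi]$, and we put $\epsilon_0=U(\varphi,\beta_0)$.

Let $f$ be $b$, $D$ or (for $\varphi\le\pi$) $S$. As a function of $\beta$ it is, respectively, $\tilde f=1/\beta$, $\mathcal D$ or $\mathcal D-(1-\cos\varphi)/U$. Define
$$\mu_k=\frac{(-1)^k}{k!}\,\partial_\epsilon^kf(\epsilon_0)=\frac1{k!}\left(-\frac1{J(\varphi,\beta)}\frac{\partial}{\partial\beta}\right)^{k}\tilde f\,\bigg|_{\beta=\beta_0}. \tag{12}$$
These numbers are given in closed form. The integral $\mathcal D$ enters only $\mu_0$, because of (7). The $g_3$ derivatives of $\wp$ and of the Weierstrass function $\zeta$ are polynomials in $\varphi,\wp,\wp',\zeta,g_2,g_3$ divided by the discriminant [17, §18.6]. All other $\mu_k$ are therefore rational in $\beta_0,\varphi,\cos\varphi,\wp(\varphi),\wp'(\varphi),\zeta(\varphi)$, with removable singularities understood as limits.

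Now set
$$f_n=\sum_{i,j=0}^{n-1}\mu_i\,(\mathsf M^{-1})_{ij}\,\mu_j,\qquad \mathsf M_{ij}=\mu_{i+j}+(\epsilon-\epsilon_0)\,\mu_{i+j+1}. \tag{13}$$
If $\mathsf M$ is singular we use the Moore–Penrose inverse. This is Nuttall's form of the $[n-1/n]$ Padé approximant [18]. For example, $f_1=\mu_0^2/[\mu_0+(\epsilon-\epsilon_0)\mu_1]$.

*For all $\epsilon>0$ and any reference ray, $f_n$ increases to $f$, and*
$$0\le f-f_n\le4q^{2n}f,\qquad q=\left|\frac{\sqrt{\epsilon+\delta}-\sqrt{\epsilon_0+\delta}}{\sqrt{\epsilon+\delta}+\sqrt{\epsilon_0+\delta}}\right|<1. \tag{14}$$
Here $\delta\ge0$ is any number such that $\sigma$ vanishes on $[0,\delta)$, and $\delta=0$ is always allowed. Given the Stieltjes property, this estimate is classical. A short proof is in appendix B.

### C. Choice of the reference ray

For the primary image take
$$\beta_0=\frac{2\hat\epsilon}{\sin\varphi+\sqrt{\sin^2\varphi+4\hat\epsilon\,(1-\cos\varphi)^2}},\qquad\hat\epsilon=\min\left(\epsilon,\tfrac1{25}\right). \tag{15}$$
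Appendix B shows that this is a reference ray with $q^2\le\epsilon$. Restoring units, we arrive at our main result.

*For every emission radius $r_e>2m$ and every angle $0<\varphi\le\pi$, the approximants defined by (12), (13) and (15) satisfy*
$$\boxed{\,0\le f-f_n\le4\left(\frac m{r_e}\right)^{n}f\,},\qquad f=b,\ D,\ S. \tag{16}$$

The bound does not depend on the angle. It covers superior conjunction, rays with a turning point, and emitters inside the photon sphere.

For the remaining images one can use the critical ray $\beta_0=1/\sqrt{27}$, which is a reference ray for every $\varphi>0$:
$$U(x,\beta_0)=\frac13-\frac1{2\cosh^2[(x+x_0)/2]},\qquad x_0=\ln(2+\sqrt3). \tag{17}$$
In this case all $\mu_k$ are elementary functions of $\varphi$. To see this, let $p=(\beta^2-u^2+2u^3)^{1/2}$. Near $(\epsilon_0,\beta_0)$ we have $\varphi=\int_0^\epsilon du/p$ and $D=\int_0^\epsilon du/[p(\beta+p)]$. At $\beta_0$ the radicand equals $(1/3-u)^2(2u+1/3)$, so these integrals and all their $\beta$ derivatives are elementary. Implicit differentiation then gives the $\mu_k$.

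By (14), this elementary sequence converges for every image of every emitter. Its rate is not uniform, and the convergence is slow when $r_e\gg m$.

### D. The frame dragging delay

Let the black hole have spin parameter $a$ and spin direction $\hat{\mathbf s}$. Assume $\sin\varphi\ne0$. The Jacobi fields $J$ and $\sin x$, in and across the plane of the ray, then do not vanish at the emitter. The ray therefore persists smoothly for small $a$.

In Boyer–Lindquist coordinates $(r,\vartheta,\phi)$ the null condition reads
$$dt=d\ell-\frac{2au}{1-2u}\sin^2\vartheta\,d\phi+O(a^2),$$
where $d\ell$ is the optical length of Schwarzschild spacetime. By Fermat's principle [19], the first order change of the travel time is the integral of the second term along the unperturbed ray. With $\mathbf N$ the unit vector along the orbital angular momentum of the photon, this gives
$$\Delta_{\rm FD}=-2a\,(\hat{\mathbf s}\cdot\mathbf N)\,W+O(a^2),\qquad W=\int_0^\varphi\frac{u\,dx}{1-2u}. \tag{18}$$
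For $\varphi<\pi$ and small $\epsilon$ one has $W\approx\epsilon\tan(\varphi/2)$, which gives the usual weak field term [6,20].

The map $u\mapsto u/(1-2u)$ and its inverse preserve the upper half plane. Put $\xi=\epsilon/(1-2\epsilon)$, so that $0<\xi<\infty$ describes the exterior. By section III A, $W$ is holomorphic in $\xi$ on $\mathbb C\setminus(-\infty,0]$, positive for $\xi>0$, and has $\operatorname{Im}W>0$ for $\operatorname{Im}\xi>0$. Hence $1/W$ is a Stieltjes function of $\xi$.

Equations (12)–(14) thus apply to $f=1/W$, with $\xi$ in place of $\epsilon$, $\partial_\beta\xi$ in place of $J$, and either reference ray above. This determines the term linear in $a$ at arbitrary inclination and to all orders in $m/r_e$. We do not estimate the $O(a^2)$ remainder, and the expansion in $a$ is not uniform near conjunction.

## IV. The propagation delay in the weak field

For $\varphi<\pi$ the function $S$ is analytic at $\epsilon=0$. Its Taylor series
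$$S=\sum_{k\ge0}(-\epsilon)^k\mu_k(\varphi) \tag{19}$$
is the post-Newtonian series, with $\mu_k$ belonging to order $k+1$. In this section the $\mu_k$ refer to $f=S$ and $\epsilon_0=0$. Appendix C proves the following statements.

*The radius of convergence $\delta(\varphi)$ of (19) obeys*
$$\frac14\cot^2\frac\varphi2\ \le\ \delta(\varphi)\ \le\ \frac{(\pi^2-\varphi^2)^2}{6\pi^2\varphi^2}. \tag{20}$$
*For every $\epsilon>0$, whether or not the series converges,*
$$0\le(-1)^n\Big[S-\sum_{k<n}(-\epsilon)^k\mu_k\Big]\le\mu_n\epsilon^n. \tag{21}$$
*The Padé approximants (13) of the series converge for every $\epsilon>0$ and obey (14) with $\epsilon_0=0$ and $\delta=\frac14\cot^2(\varphi/2)$.*

So the error of each post-Newtonian order has a known sign and is bounded by the first omitted term. As $\varphi\to\pi$, the bounds (20) place the onset of divergence at a projected distance $r_e\sin\varphi$ between $1.92$ and $2$ Einstein radii $2\sqrt{mr_e}$. This extends the divergence found in [9] for the linearised metric to the full Schwarzschild metric.

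With $s=\sin\varphi$, $c=\cos\varphi$ and $K=\tan^2(\varphi/2)$, the first coefficients are
$$\mu_0=2\ln\frac2{1+c}-(1-c),\qquad\mu_1=\frac Hs,\qquad\mu_2=K\mu_1,\qquad\mu_3=\frac1{s^3}\left[3HH'-\frac{cH^2}{2s}-\frac I8\right], \tag{22}$$
where
$$H=4\tan\frac\varphi2-\frac{15\varphi}4+2s-\frac{sc}4,\qquad H'=\frac{(1-c)^3}{2(1+c)},$$
$$I=\frac{32}3\tan^3\frac\varphi2-160\tan\frac\varphi2+\frac{1155\varphi}8-80s+\frac{123sc}8+\frac{8s^3}3+\frac{sc^3}4 .$$
After a change of radial coordinate, $\mu_0,\mu_1,\mu_2$ reproduce the three orders known from [7]. We have not found $\mu_3$ in the literature.

These four functions give an elementary enclosure of the exact delay. The lower bound is $S_2$. The upper bound follows from (14) with $n=1$, applied to the Stieltjes function $(\mu_0-S)/\epsilon$. With $\gamma=\mu_3/\mu_1-K^2$,
$$\mu_0-\frac{\mu_1}{r_e+K-\dfrac{\gamma}{r_e+\gamma/(K-\mu_1/\mu_0)}}\ \le\ S\ \le\ \mu_0-\frac{\mu_1}{r_e+K}. \tag{23}$$
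This holds for all $r_e>2$ and $0<\varphi<\pi$.

## V. Comparison with earlier benchmarks

We use the test cases of [2], with $GM/c^3\approx19.7$ s. Our entries below come from direct substitution into the closed formulas.

For edge-on orbits, appendix B gives the bound
$$S\le2\left(\frac{1+\sqrt\epsilon}{1-\sqrt\epsilon}\right)^2\big[\ln(1+r_e)+2\big],\qquad r_e\ge25,\quad\varphi\le\pi. \tag{24}$$
Since $S$ increases with $r_e$, it follows that $S<24$, or $475$ s, for all $r_e\le10^4$. Equation (16) then guarantees the following accuracy along the entire orbit.

| $r_e/m$ | $10$ | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|
| maximal error of the lensed delay, from [2] | 29.4 s | 10.8 s | 3.6 s | 1.2 s |
| order $n$ | 8 | 4 | 3 | 2 |
| error bound for $S_n$ | 19 μs | 19 μs | 1.9 μs | 19 μs |

For inclination $\pi/3$, reference [2] tabulates the difference between the exact and the second order delay at $\varphi=5\pi/6$, relative to $\varphi=\pi/2$. In our notation this is the difference of $S-\mu_0+\mu_1/(r_e-1)$ between the two angles. It provides an independent check of (22) and (23).

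| $r_e/m$ | $10$ | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|
| value in [2] (s) | 15.15 | 0.309 | $3.58\times10^{-3}$ | $3.65\times10^{-5}$ |
| enclosure (23) (s) | 14.2–17.0 | 0.307–0.324 | $(3.58\text{–}3.61)\times10^{-3}$ | $(3.64\text{–}3.65)\times10^{-5}$ |

The values agree to the digits quoted. At $\varphi=5\pi/6$, equation (20) shows that the series (19) diverges for $r_e<44.6\,m$ and converges for $r_e>55.8\,m$. This accounts for the finding in [2] that the second order is worse than the first at $r_e=10\,m$.

## VI. Summary and outlook

We have shown that the impact parameter and the propagation delay in Schwarzschild spacetime are Stieltjes functions of $m/r_e$. This turns the emitter–observer problem into the explicit formula (13), which converges for all emitters and all images. For the primary image each order reduces the error bound by a factor $m/r_e$, uniformly through superior conjunction. The same property gives rigorous errors for the post-Newtonian delay at every order and locates the region where its series diverges.

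The solution is a convergent sequence of closed form expressions, not a single finite expression. We have not proved a uniform rate for the higher images, and the spin is included only to first order. An explicit solution for finite spin remains open. There the caustic behind the black hole has a finite width, so a different argument will be needed near conjunction.

## Appendix A: Solution of the boundary value problem

### 1. Real boundary values

Equation (1) is a diffusive logistic equation, for which uniqueness of positive solutions is classical [21]. We include the short argument.

At an interior maximum of a positive solution, $u''\le0$ gives $u\le1/3$. Hence $u\le\max(\epsilon,1/3)$. Also $\beta>0$, since a solution with a double zero vanishes identically.

Two positive solutions with $\beta_2>\beta_1$ obey
$$(u_2'u_1-u_2u_1')'=3u_1u_2(u_2-u_1).$$
The ratio $u_2/u_1$ thus starts above one and increases. This proves uniqueness, and it shows that $\beta$ increases with $\epsilon$. Similarly, $J''+J=6uJ$ gives $(J'u-Ju')'=3u^2J$. So $J/u$ increases from $1/\beta$, and $J>0$ on $(0,\varphi]$.

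Consider the set of $\epsilon>0$ for which a positive solution exists. It is nonempty by (17), and it is open because $J(\varphi)>0$. It is also closed in $(0,\infty)$. The bound on $u$ bounds $u''$ and hence $u'$, so a subsequence of solutions converges. The limit is nonnegative and nontrivial, and therefore has no interior zero. The set is thus all of $(0,\infty)$, and $\beta$ is real analytic in $(\epsilon,\varphi)$ by the implicit function theorem.

### 2. Complex boundary values

Let $\operatorname{Im}\epsilon>0$. We call a solution of (1) *admissible* if $v=\operatorname{Im}u$ satisfies $v'(0)>0$ and $v>0$ on $(0,\varphi]$. Selecting a branch by the sign of its imaginary part is familiar from quadratic equations in random matrix theory [22]. We show that the set of $\epsilon$ with an admissible solution is nonempty, open and closed in the upper half plane.

**Uniqueness and openness.** Suppose that $w''+w=gw$, with $w(0)=w(\varphi)=0$ and $\operatorname{Im}g>0$ on $(0,\varphi)$. Multiplying by $\bar w$ and integrating gives $\int|w|^2\operatorname{Im}g\,dx=0$, so $w=0$.

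With $w=u_1-u_2$ and $g=3(u_1+u_2)$, this shows that admissible solutions are unique. With $w=J$ and $g=6u$, it shows that $J(\varphi)\ne0$. Admissibility is stable under small $C^1$ changes that keep $u(0)=0$. So the set is open, and the admissible solution is holomorphic in $\epsilon$.

**Connection with the real solutions.** Let $\beta_1$ be the slope of a positive solution. Since $U$ is real for real $\beta$, we have $\operatorname{Im}U(\cdot,\beta)/\operatorname{Im}\beta\to J(\cdot,\beta_1)$ in $C^1$ as $\beta\to\beta_1$. All nearby $\beta$ with $\operatorname{Im}\beta>0$ are therefore admissible, and the set is nonempty.

The local inverse of $\beta\mapsto U(\varphi,\beta)$ is real on the real axis and has a positive derivative there. It thus maps a small upper half disc to such values of $\beta$. By uniqueness, the admissible solutions continue the positive ones across every point $\epsilon>0$.

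**A priori bound.** Write $u=|u|e^{i\theta}$ with $0<\theta<\pi$. From (1),
$$|u|^2\theta'=\operatorname{Im}(\bar uu')=3\int_0^x|u|^2v\,dx>0. \tag{A1}$$
Hence $\theta\le\arg\epsilon$. Let $R=\max|u|$, and suppose that $R>\max(1,|\epsilon|,4/\varphi^2)$. The maximum is then attained at an interior point $x_1$, where
$$0\ge\tfrac12(|u|^2)''=|u'|^2+(3\operatorname{Re}u-1)|u|^2 .$$
So $\operatorname{Re}u(x_1)\le1/3$, and $\pi/3\le\theta(x_1)\le\arg\epsilon$. It follows that $v(x_1)\ge kR$, with $k=\operatorname{Im}\epsilon/(2|\epsilon|)$.

We have $|u''|\le4R^2$. Taylor's formula with step $R^{-1/2}<\varphi/2$ then gives $|u'|\le4R^{3/2}$ on $[0,\varphi]$. Thus $v\ge kR/2$ on an interval of length $kR^{-1/2}/8$ next to $x_1$. Evaluating (A1) at $x=\varphi$ yields
$$4|\epsilon|R^{3/2}\ge\operatorname{Im}\big(\bar\epsilon\,u'(\varphi)\big)\ge\frac3{64}\,k^4R^{5/2}.$$
Hence $R\le256|\epsilon|/(3k^4)$. Admissible solutions are therefore bounded in $C^2$ when $\epsilon$ ranges over a compact subset of the upper half plane.

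**Closedness.** Let $\epsilon_j\to\epsilon$ with $\operatorname{Im}\epsilon>0$. By the bound, a subsequence of the admissible solutions converges to a solution with $v\ge0$ and $v(\varphi)>0$. The function $v$ solves the real linear equation $v''+v=6(\operatorname{Re}u)v$, so it has no double zero. The limit is therefore admissible.

Admissible solutions thus exist on the whole upper half plane. Complex conjugation supplies the lower half plane, which completes the continuation used in section III A.

## Appendix B: Error bounds

### 1. Proof of (14)

Put $z=\epsilon-\epsilon_0$ and substitute $\lambda=1/(\tau+\epsilon_0)$ in (10). This gives
$$f=\int\frac{d\nu(\lambda)}{1+\lambda z},\qquad\mu_k=\int\lambda^k\,d\nu, \tag{B1}$$
with a finite positive measure $\nu$ on $[0,1/(\epsilon_0+\delta)]$. On this interval $L=1+\lambda z$ lies between $1$ and $\kappa=(\epsilon+\delta)/(\epsilon_0+\delta)>0$.

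For any real polynomial $Q(\lambda)$ of degree less than $n$,
$$f-\int(2Q-LQ^2)\,d\nu=\int\frac{(1-LQ)^2}{L}\,d\nu\ge0 .$$
The integral on the left is a quadratic function of the coefficients of $Q$, and its maximum is (13). Hence $f_n\le f_{n+1}\le f$.

For $z=0$ the choice $Q=1$ gives $f_n=f$. Otherwise, choose $Q$ such that
$$1-LQ=T_n\!\left(\frac{\kappa+1-2L}{\kappa-1}\right)\Big/\,T_n\!\left(\frac{\kappa+1}{\kappa-1}\right),$$
where $T_n$ is the Chebyshev polynomial. This is possible because the right hand side equals one at $L=0$. On the support of $\nu$ its modulus is at most $2/(q^{-n}+q^n)\le2q^n$, which proves (14).

### 2. The reference ray (15)

Let $y(x)=1-\cos x$ and $0<\varphi\le\pi$. Suppose that $0<\beta y(\varphi)\le\rho\le1/5$, and put $A=(1+\rho)^2/(1-\rho)^2\le9/4$. We claim that on $[0,\varphi]$
$$\beta\sin x+\beta^2y^2\le U(x,\beta)\le\beta\sin x+A\beta^2y^2. \tag{B2}$$

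The ray solves
$$U(x)=\beta\sin x+3\int_0^x\sin(x-\chi)\,U(\chi)^2\,d\chi,$$
and the kernel is nonnegative. The Picard iterates starting from $\beta\sin x$ therefore increase. The first of them is the lower bound in (B2). It remains to show that the iteration maps the upper bound to a function below it.

We use two estimates:
$$\int_0^x\sin(x-\chi)\sin\chi\;y(\chi)^2\,d\chi\le\frac{y(x)^3}3,\qquad\int_0^x\sin(x-\chi)\,y(\chi)^4\,d\chi\le\frac25\,y(x)^4 .$$
The first follows from $\sin(x-\chi)\le1$. The second follows from $y(x-\chi)\le y(x)\cos^2(\chi/2)$ and $\int_0^\pi\sin\chi\cos^8(\chi/2)\,d\chi=2/5$.

The image of the upper bound is thus at most
$$\beta\sin x+\beta^2y^2\left(1+2A\rho+\tfrac65A^2\rho^2\right).$$
The bracket does not exceed $A$, because
$$A-1=\frac{4A\rho}{(1+\rho)^2}\ge\frac{25}9A\rho>\left(2+\frac65A\rho\right)A\rho .$$
This proves (B2).

The value (15) solves $\beta_0\sin\varphi+\beta_0^2y(\varphi)^2=\hat\epsilon$. Hence $\rho=\beta_0y(\varphi)\le\sqrt{\hat\epsilon}\le1/5$. By (B2), $\beta_0$ is a reference ray with $\hat\epsilon\le\epsilon_0\le A\hat\epsilon$. We take $\delta=0$ in (14) and distinguish two cases.

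- If $\epsilon\le\epsilon_0$, then $\epsilon_0/\epsilon\le A$. So $q\le(\sqrt A-1)/(\sqrt A+1)=\rho\le\sqrt\epsilon$.
- If $\epsilon>\epsilon_0$, then $\hat\epsilon=1/25$. With $X=5\sqrt\epsilon$ we get $q\le(X-1)/(X+1)<X/5=\sqrt\epsilon$, since $X^2-4X+5>0$.

This proves (16).

Finally, let $\epsilon\le1/25$. The true slope satisfies $\beta\le\beta_0$, because $\epsilon\le\epsilon_0$. Using (B2) and $\rho^2+\rho\cot(\varphi/2)=\epsilon$, we find
$$b-\frac{\sin\varphi}\epsilon\le\frac{A\beta y^2}\epsilon\le\frac{2A\rho}\epsilon\le2A\min\left(\tan\frac\varphi2,\ \epsilon^{-1/2}\right).$$
The integral of the minimum over $[0,\pi]$ is at most $\ln(1+1/\epsilon)+2$. Together with (9) and $\rho\le\sqrt\epsilon$, this gives (24).

## Appendix C: The post-Newtonian series

### 1. Radius of convergence

For $\varphi<\pi$, the operator $-d^2/dx^2-1$ with Dirichlet conditions has the nonnegative Green function $\sin x_<\,\sin(\varphi-x_>)/\sin\varphi$. Denote the corresponding integral operator by $\mathcal G$, and let $h=\sin x/\sin\varphi$. Then (1) reads $u=\epsilon h-3\mathcal G[u^2]$, with the series solution
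$$u=-\sum_{k\ge1}(-\epsilon)^ku_k,\qquad u_1=h,\qquad u_k=3\,\mathcal G\Big[\sum_{j=1}^{k-1}u_ju_{k-j}\Big]\ge0 .$$
Let $\delta$ be the radius of convergence of the series for $\beta=u'(0)$. Since $u_k''+u_k\le0$, the ratio $u_k/\sin x$ is nonincreasing, so $u_k\le u_k'(0)\sin x$. The series for $u$ therefore converges uniformly in $x$ for $|\epsilon|<\delta$. For small $\epsilon>0$ it is the positive solution.

**Lower bound.** Direct integration gives
$$3\,\mathcal G[h^2]=\frac{y(\varphi)^2h-y(x)^2}{\sin^2\varphi}\le Kh .$$
By induction $u_k\le C_{k-1}K^{k-1}h$, with the Catalan numbers $C_k\le4^k$. Hence $\delta\ge1/(4K)$.

**Upper bound.** For $\epsilon=-\eta$ with $0<\eta<\delta$, the function $w=-u\ge0$ solves $-w''-w=3w^2$, with $w(0)=0$ and $w(\varphi)=\eta$. We use the eigenfunction method of [23]. Let $E=\sin(\pi x/\varphi)$, $\Lambda=\pi^2/\varphi^2-1$ and $Y=\int_0^\varphi wE\,dx$. Integration by parts and the Cauchy–Schwarz inequality give
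$$\Lambda Y-\frac{\pi\eta}\varphi=3\int_0^\varphi w^2E\,dx\ge\frac{3\pi Y^2}{2\varphi}.$$
Maximising over $Y$ yields $\eta\le\Lambda^2\varphi^2/(6\pi^2)$, which is the upper bound in (20).

The same inequality bounds $Y$. As $w$ is nonnegative and concave, it bounds $w$, and then also $w'(0)$. So $\beta$ has a finite negative limit as $\epsilon\downarrow-\delta$.

**The series for $S$ has the same radius.** Near $\epsilon=0$ we have $\beta+u'=\epsilon(1+\cos x)/\sin\varphi+O(\epsilon^2)$. By (4), $D$ has a simple pole there with residue $1-\cos\varphi$.

For $-\delta<\epsilon<0$, equation (2) gives $|u'|<|\beta|$ on $(0,\varphi]$, so (4) is real and analytic on this interval. By the Stieltjes inversion formula, the measure of $S$ vanishes on $[0,\delta)$. The radius of convergence for $S$ is thus at least $\delta$.

Suppose it were larger. Then (8) would make $b^2$ analytic at $-\delta$, with a nonzero value because $\beta$ is bounded. So $\beta$ would be analytic at $-\delta$. This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at the positive end of its interval of convergence. This proves (20).

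The representation (B1) now holds for $S$ with $\epsilon_0=0$, and with it the bound (14). The remainder in (21) equals $\epsilon^n\int\lambda^n(1+\lambda\epsilon)^{-1}d\nu$, which proves (21).

### 2. The coefficients

Insert $D=\sum_{k\ge-1}d_k\epsilon^k$ in (8), with $d_{-1}=1-c$ and $d_k=(-1)^k\mu_k$ for $k\ge0$. With primes now denoting $\varphi$ derivatives,
$$s\,d_k'+kc\,d_k=\sum_{\substack{i+j=k-2\\ i,j\ge-1}}ij\,d_id_j-\frac12\sum_{\substack{i+j=k-1\\ i,j\ge0}}\big(d_i'd_j'+ij\,d_id_j\big),$$
and $d_k\to0$ as $\varphi\to0$. For $k=0,1,2$ this reads
$$s\mu_0'=(1-c)^2,\qquad(s\mu_1)'=\tfrac12\mu_0'^2,\qquad(s^2\mu_2)'=\big[(1-c)^2\mu_1\big]',$$
which gives the first three entries of (22). For $k=3$ it reads
$$(s^3\mu_3)'=s^2\big[4(1-c)\mu_2+\mu_0'\mu_2'\big]+\tfrac12s^2\big(\mu_1'^2+\mu_1^2\big).$$
The first term on the right equals $(2HH')'+HH''$, and the second equals $\frac12H'^2-[cH^2/(2s)]'$. Integrating, and using $I=4\int_0^\varphi H'^2\,d\varphi$, gives $\mu_3$.

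## References

[1] K. Liu, N. Wex, M. Kramer, J. M. Cordes and T. J. W. Lazio, Astrophys. J. **747**, 1 (2012).

[2] E. Hackmann and A. Dhani, arXiv:1806.02547.

[3] B. Ben-Salem and E. Hackmann, Mon. Not. R. Astron. Soc. **516**, 1768 (2022), arXiv:2203.10931.

[4] R. Della Monica and I. de Martino, arXiv:2609.07412.

[5] Q.-H. Zhu, arXiv:2611.41060.

[6] Z. Hu, Z. Wang and L. Shao, arXiv:2602.19546.

[7] B. Linet and P. Teyssandier, arXiv:1304.3683.

[8] D. Lai and R. R. Rafikov, Astrophys. J. **621**, L41 (2005).

[9] B. Linet and P. Teyssandier, arXiv:1511.04284.

[10] P. Teyssandier, arXiv:2212.06671.

[11] A. M. Beloborodov, Astrophys. J. **566**, L85 (2002).

[12] J. Poutanen, arXiv:1909.05732.

[13] J. Claros and E. Gallo, arXiv:2403.18543.

[14] D. N. Page, arXiv:2604.19952.

[15] A. Cieślik and P. Mach, Class. Quantum Grav. **39**, 225003 (2022).

[16] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).

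[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972).

[18] G. A. Baker and P. Graves-Morris, *Padé Approximants*, 2nd ed. (Cambridge University Press, 1996).

[19] V. Perlick, Living Rev. Relativ. **7**, 9 (2004).

[20] N. Wex and S. M. Kopeikin, Astrophys. J. **514**, 388 (1999).

[21] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[22] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. **2007**, rnm086.

[23] S. Kaplan, Commun. Pure Appl. Math. **16**, 305 (1963).
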